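\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Sat}{Sat}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[The strength of higher order simultaneous reflection]{The consistency strength of higher order simultaneous stationary reflection}
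\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $2\le n\le\omega$ we determine the consistency strength of the existence of an $n$-$s$-stationary ordinal, or equivalently of the non-discreteness of the $n$-th derived topology on the ordinals. For $n=2$ it is a weakly compact cardinal, by a theorem of Magidor, and in $L$ the subsequent finite levels are the $\Pi^1_{n-1}$-indescribable cardinals. We show that indescribability beyond weak compactness is never needed. The exact strengths for $n=2,3,4,\dots$ are weakly compact cardinals of order $1,\omega,\omega^\omega,\dots$, and the exact strength for $n=\omega$ is a weakly compact cardinal of order $\varepsilon_0$. In particular, all of these principles are weaker than one $\Pi^1_2$-indescribable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Large cardinals satisfy compactness and reflection principles, and in the constructible universe such a principle often characterizes the large cardinal from which it came. One can then ask two questions. Does the principle imply the large cardinal property outside of $L$? If it does not, does it at least retain its consistency strength? Simultaneous stationary reflection is the classical example. The assertion that any two stationary subsets of $\kappa$ reflect at a common point does not imply that $\kappa$ is weakly compact. Nevertheless, Magidor \cite{Magidor} proved that it is equiconsistent with a weakly compact cardinal. This paper answers the second question for the iterated forms of that principle.

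\begin{definition}[Bagaria \cite{Bagaria}]
Let $\alpha$ be a limit ordinal and $A\subseteq\alpha$.
\begin{enumerate}
\item $A$ is \emph{$0$-$s$-stationary} in $\alpha$ if it is unbounded in $\alpha$.
\item For $\xi>0$, $A$ is \emph{$\xi$-$s$-stationary} in $\alpha$ if, whenever $\eta<\xi$ and $S,T$ are $\eta$-$s$-stationary in $\alpha$, there is $\beta\in A$ such that $S\cap\beta$ and $T\cap\beta$ are both $\eta$-$s$-stationary in $\beta$.
\end{enumerate}
The same recursion with one set in place of two defines \emph{$\xi$-stationary} sets. The ordinal $\alpha$ has one of these properties if it has it as a subset of itself.
\end{definition}

The simultaneous notion arises in the topological semantics of the provability logic GLP; see Beklemishev and Gabelaia \cite{BGsurvey}. Let $\tau_0$ be the order topology on the ordinals, and let $d_m(A)$ be the set of $\tau_m$-limit points of $A$. The topology $\tau_{m+1}$ is generated by $\tau_m$ and all the sets $d_m(A)$, and $\tau_\omega$ is generated by the union of the $\tau_m$. Bagaria \cite{Bagaria} proved that $\alpha\in d_m(A)$ if and only if $A\cap\alpha$ is $m$-$s$-stationary in $\alpha$. Thus, for $n\le\omega$, the topology $\tau_n$ is non-discrete exactly when some ordinal is $n$-$s$-stationary.

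In $L$, for $n\ge 1$, a regular cardinal is $(n+1)$-$s$-stationary if and only if it is $(n+1)$-stationary, if and only if it is $\Pi^1_n$-indescribable. This is due to Jensen \cite{Jensen} for $n=1$ and to Bagaria, Magidor and Sakai \cite{BMS} in general; see \cite{Bagaria,BW,BC} for transfinite extensions. Benhamou and Zhang \cite{BZ} showed that the equivalence can fail badly outside of $L$. From hypermeasurability assumptions they obtained a strongly inaccessible cardinal which satisfies a diagonal form of $n$-stationarity for every $n$ and is not weakly compact, and they asked about optimal hypotheses for such separations. Golshani \cite{Golshani} has recently analyzed the topologies $\tau_n$ in models obtained from coherent sequences of measures.

Less is known about consistency strength. Mekler and Shelah \cite{MS} showed that a $2$-stationary cardinal is weaker than a weakly compact one. Bagaria, Magidor and Mancilla \cite{BMM} extended their method and obtained an $(n+1)$-stationary cardinal from an $n$-reflection cardinal of $L$. This hypothesis is weaker than $\Pi^1_n$-indescribability, but it still implies $\Pi^1_{n-1}$-indescribability in $L$. (Their lower estimate in terms of greatly Mahlo cardinals is an estimate for this hypothesis.) In the other direction, Brickhill and Welch \cite{BW} proved that the simultaneous notions are downward absolute to $L$ under normality assumptions on the associated filters.

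All of this suggests that an $(n+1)$-$s$-stationary cardinal should be equiconsistent with a $\Pi^1_n$-indescribable one. We show that this is false for every $n\ge2$, and we find the correct answer.

\begin{definition}\label{def:order}
A set $Y\subseteq\kappa$ is \emph{weakly compact} if it is $\Pi^1_1$-indescribable in $\kappa$. The \emph{order} $o(\kappa)$ of a strongly inaccessible cardinal is defined by recursion: $o(\kappa)\ge\sigma$ if and only if for every $\sigma'<\sigma$ the set of inaccessible $\beta<\kappa$ with $o(\beta)\ge\sigma'$ is weakly compact.
\end{definition}

So $\kappa$ is weakly compact exactly when $o(\kappa)\ge1$. Up to the indexing of the finite levels, this is the usual hierarchy of $\sigma$-weakly compact cardinals \cite{Cody}. Put
\[
e_2=1,\qquad e_{n+1}=\omega^{e_n},\qquad e_\omega=\varepsilon_0 .
\]
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
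For each $2\le n\le\omega$, the following are equiconsistent over ZFC.
\begin{enumerate}
\item There is an $n$-$s$-stationary ordinal; that is, $\tau_n$ is not discrete.
\item There is a cardinal $\kappa$ with $o(\kappa)\ge e_n$.
\item There is a strongly inaccessible cardinal which is $n$-$s$-stationary and $n$-stationary, but not weakly compact.
\end{enumerate}
\end{theorem}

A $\Pi^1_2$-indescribable cardinal $\kappa$ has $o(\kappa)\ge\kappa$, because the weak compactness of a set is a $\Pi^1_2$ property. Hence there are cardinals of order $\varepsilon_0$ below it.

\begin{corollary}
The existence of an $\omega$-$s$-stationary cardinal, and the existence of an $\omega$-stationary cardinal, are strictly weaker in consistency strength than the existence of a $\Pi^1_2$-indescribable cardinal.
\end{corollary}

The equiconsistency of (1) and (3) answers the analogue, for simultaneous reflection, of the first question in \cite[\S6]{BZ}. The proof also shows that downward absoluteness to $L$ fails without additional assumptions: a cardinal can be $\omega$-$s$-stationary in a forcing extension of $L$ without being $3$-$s$-stationary in $L$. For $n$-stationarity alone we obtain only an upper bound.

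Theorem \ref{thm:main} follows from two more precise results. Let $\rk_m$ denote Cantor--Bendixson rank in $\tau_m$. Let $\ell(0)=0$ and $\ell(\rho+\omega^\sigma)=\sigma$.

\begin{theorem}\label{thm:lower}
Suppose that $0^\#$ does not exist. If $\kappa$ is regular and $\rk_2(\kappa)>0$, then $\kappa$ is inaccessible in $L$ and $o^L(\kappa)\ge\rk_2(\kappa)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Assume GCH. Let $1\le\rho_*\le\varepsilon_0$ and let $\kappa_*$ be the least cardinal of order at least $\rho_*$. There is a forcing extension in which every inaccessible $\beta\le\kappa_*$ of $V$ remains inaccessible and satisfies the following.
\begin{enumerate}
\item If $o^V(\beta)<\varepsilon_0$, then $\rk_m(\beta)=\ell^{m-2}(o^V(\beta))$ for all $2\le m<\omega$.
\item If $o^V(\beta)=\varepsilon_0$, then $\beta$ is $\omega$-$s$-stationary.
\item For $m<\omega$, the $m$-stationary and the $m$-$s$-stationary subsets of $\beta$ coincide.
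\item Some countable family of stationary subsets of $\beta$ has no common reflection point. In particular, $\beta$ is not weakly compact.
\end{enumerate}
\end{theorem}

By clause (4), the filters that we build are not even countably complete. We make use of this freedom by choosing the neighborhood filter at $\beta$ to be a \emph{maximal} filter of open sets of full rank, and then forcing stationary sets whose traces generate it. Reflection of higher order comes from maximality, not from indescribability.

Rank-preserving maximal topologies were introduced by Beklemishev and Gabelaia \cite{BG} to construct abstract models of GLP, and the pattern of ranks in clause (1) is that of Ignatiev's frame \cite{Ignatiev}. Our task is to make the canonical topologies behave in this way. The forcing uses Kunen's idea \cite{Kunen} of recovering weak compactness in a further extension. Its conditions carry promises like those in Baumgartner's forcing for almost disjoint sets \cite{Baumgartner}. For other models separating finite from countable simultaneous reflection, see \cite{HLH}.

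The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} collects facts about ranks and weakly compact sets.
\item Section \ref{sec:lower} proves Theorem \ref{thm:lower}.
\item Section \ref{sec:forcing} describes the forcing used at one cardinal.
\item Section \ref{sec:main} proves Theorems \ref{thm:upper} and \ref{thm:main}.
\item Section \ref{sec:questions} lists some questions.
\end{enumerate}

\subsection{Notations}
We write $\Tr(A)$ for the set of $\beta$ of uncountable cofinality such that $A\cap\beta$ is stationary in $\beta$. We say that $A$ is \emph{$m$-positive at $\beta$} if $\beta\in d_m(A)$, and we put $\cl_m(A)=A\cup d_m(A)$. The notation $\{\rk_m\ge\sigma\}$ stands for $\{\beta\mid\rk_m(\beta)\ge\sigma\}$. Inaccessible means strongly inaccessible. Stronger conditions are smaller. A poset is \emph{$\kappa$-strategically closed} if the player who moves at the even stages, including limits, can keep a decreasing sequence going through all stages below $\kappa$. We refer to \cite{Cummings} for iterated forcing and to \cite{Devlin} for $L$.

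\section{Some preliminary facts}\label{sec:prelim}

\subsection{Derived topologies and ranks}
The following facts are immediate from the definitions; see also \cite{Bagaria,BGsurvey}.

\begin{fact}\label{fact:top}
\begin{enumerate}
\item Whether $\beta\in d_m(A)$ depends only on a final segment of $A\cap\beta$.
\item $d_m(A)$ is $\tau_m$-closed and $\tau_{m+1}$-open, and $d_{m+1}(A)\subseteq d_m(A)$. Hence $d_m(d_k(A))\subseteq d_k(A)$ for $k\le m$.
\item $d_1(A)=\Tr(A)$. If $\cf(\beta)>\omega$, the finite intersections of sets $\Tr(A)$, for $A\subseteq\beta$ stationary, form a $\tau_2$-neighborhood base at $\beta$.
\item $\{\rk_m>\sigma\}=d_m(\{\rk_m\ge\sigma\})$. The set $\{\rk_m<\rk_m(\beta)\}\cup\{\beta\}$ is a $\tau_m$-neighborhood of $\beta$. A $\tau_m$-open set which has a point of rank $\sigma$ has points of all smaller ranks.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:rank}
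For all $m$ and $\beta$, $\rk_{m+1}(\beta)\le\ell(\rk_m(\beta))$. Consequently, if $2\le n\le\omega$ and $\beta$ is not isolated in $\tau_n$, then $\rk_2(\beta)\ge e_n$.
\end{lemma}

\begin{proof}
We use induction on $\rho=\rk_m(\beta)$, the case $\rho=0$ being clear. Write $\rho=\rho'+\omega^{\ell(\rho)}$. By Fact \ref{fact:top}, $\{\rho'<\rk_m<\rho\}\cup\{\beta\}$ is a $\tau_{m+1}$-neighborhood of $\beta$. Every other point $\gamma$ in it satisfies $\rk_{m+1}(\gamma)\le\ell(\rk_m(\gamma))<\ell(\rho)$. Hence $\rk_{m+1}(\beta)\le\ell(\rho)$.

It follows that $\rk_m(\beta)\ge\omega^{\rk_{m+1}(\beta)}$ whenever $\rk_{m+1}(\beta)>0$. This gives the second assertion.
\end{proof}

\subsection{Weakly compact sets}
Let $\kappa$ be inaccessible. By a \emph{sentence on $\kappa$} we mean a $\Pi^1_1$ sentence over $(V_\kappa,\in)$ with finitely many subsets of $V_\kappa$ as parameters. It \emph{holds at} an inaccessible $\beta<\kappa$ if it is true over $V_\beta$ once the parameters are intersected with $V_\beta$. A set $Y$ is weakly compact when every true sentence on $\kappa$ holds at some inaccessible element of $Y$.

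\begin{lemma}\label{lem:exact}
If $\sigma<o(\kappa)$, then $\{\beta<\kappa\mid o(\beta)=\sigma\}$ is weakly compact.
\end{lemma}

\begin{proof}
Given a true sentence $\varphi$, let $\beta$ be least such that $o(\beta)\ge\sigma$ and $\varphi$ holds at $\beta$. Then $\varphi$ witnesses that $\{\gamma<\beta\mid o(\gamma)\ge\sigma\}$ is not weakly compact in $\beta$. So $o(\beta)=\sigma$.
\end{proof}

We shall use the following standard facts.

\begin{fact}\label{fact:forcing}
Let $\kappa$ be inaccessible.
\begin{enumerate}
\item A true sentence on $\kappa$ is true in every inner model which contains $V_\kappa$ and the parameters. It remains true after $\kappa$-strategically closed forcing.
\item Let $\bP\subseteq V_\kappa$ either add no sequences of length $<\kappa$, or be an Easton support iteration of length $\kappa$ whose $\beta$-th iterand is $\beta$-strategically closed and lies in $V_\kappa$. The assertion that a given condition forces a given sentence on $\kappa$ is expressed, uniformly in $\kappa$, by a sentence on $\kappa$.
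\item An atomless $\kappa$-closed poset of size $\kappa$ is equivalent to $\mathrm{Add}(\kappa,1)$.
\end{enumerate}
\end{fact}

For the second part of (1), decide a name for a counterexample, together with its Skolem functions, along a play of length $\kappa$; compare \cite[Lemma 3.5]{JS}. For (2), names for subsets of $V_\kappa$ can be coded by subsets of $V_\kappa$, and the forcing relation for a first order formula is definable over $V_\kappa$.

\section{The lower bound}\label{sec:lower}

The two lemmas in this section localize Magidor's argument \cite{Magidor}; see also \cite{BW}. We include the proofs since we need them for subsets of $\kappa$.

\begin{lemma}\label{lem:sing}
If $\kappa$ is regular and uncountable, the set of limit ordinals which are singular in $L$ is not $2$-positive at $\kappa$.
\end{lemma}

\begin{proof}
We may assume that this set is stationary in $\kappa$. Let $\langle C_\beta\rangle$ be Jensen's global square sequence of $L$. So for every limit $\beta$ which is singular in $L$, the set $C_\beta$ is a club in $\beta$ of order type less than $\beta$, and $C_\gamma=C_\beta\cap\gamma$ for each of its limit points $\gamma$. By Fodor's lemma, the order type of $C_\gamma$ is constant on a stationary set $S\subseteq\kappa$. At most one limit point of any $C_\beta$ belongs to $S$. Hence no element of $\Tr(S)$ is singular in $L$.
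\end{proof}

\begin{lemma}\label{lem:L}
Let $\kappa$ be weakly inaccessible, and let $Y\in L$ be a set of $L$-inaccessible cardinals below $\kappa$. If $Y$ is $2$-positive at $\kappa$, then $Y$ is weakly compact in $L$.
\end{lemma}

\begin{proof}
Suppose that in $L$ a sentence $\varphi$ with parameter $A\subseteq L_\kappa$ is true on $\kappa$ and fails at every element of $Y$. Call a limit ordinal $\beta<\kappa$ \emph{bad} if some $L_\nu\models\mathrm{ZF}^-$ contains $\beta$, $A\cap L_\beta$ and a counterexample to $\varphi$ over $(L_\beta,\in,A\cap L_\beta)$. Let $\nu(\beta)$ be the least such $\nu$. Every element of $Y$ is bad.

For bad $\beta$, let $D_\beta$ be the set of limit $\gamma<\beta$ such that the hull of $\gamma\cup\{\beta,A\cap L_\beta\}$ in $L_{\nu(\beta)}$ meets $\beta$ in $\gamma$. This set is closed below $\beta$, and it is unbounded if $\beta\in Y$. Let $\gamma\in D_\beta$. By condensation and the minimality of $\nu(\beta)$, the ordinal $\gamma$ is bad, the hull collapses to $L_{\nu(\gamma)}$, and $D_\gamma=D_\beta\cap\gamma$. The inverse of the collapse is an elementary map $\pi_{\gamma\beta}:L_{\nu(\gamma)}\to L_{\nu(\beta)}$. It has critical point $\gamma$ and sends $\gamma$ to $\beta$ and $A\cap L_\gamma$ to $A\cap L_\beta$. These maps commute.

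Fix $\eta<\kappa$. Split the bad $\gamma>\eta$ into two sets according to whether $\eta\in D_\gamma$. The two sets do not both reflect at any $\beta\in Y$, because a final segment of $D_\beta$ lies in one of them. Since $Y$ is $2$-positive, one of the two is nonstationary. A diagonal intersection now gives a club $C$ and a set $D$ such that $D_\beta=D\cap\beta$ for all bad $\beta\in C$.

For $\beta<\beta'$ in the stationary set $Y\cap C$, the set $D_{\beta'}$ is unbounded in $\beta$, so $\beta\in D_{\beta'}$. The direct limit of the models $L_{\nu(\beta)}$, for $\beta\in Y\cap C$, is well-founded since $\cf(\kappa)>\omega$. It is therefore a level of $L$. The limit maps send $\beta$ to $\kappa$ and $A\cap L_\beta$ to $A$. So $L$ contains a counterexample to $\varphi$ on $\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use induction on $\kappa$. The successor of a regular cardinal $\lambda$ is $\tau_2$-isolated, since its points of cofinality $\lambda$ do not reflect. By the covering lemma, every singular cardinal $\lambda$ is singular in $L$ and $(\lambda^+)^L=\lambda^+$. So by Lemma \ref{lem:sing} the successor of a singular cardinal is $\tau_2$-isolated too. Thus $\kappa$ is weakly inaccessible.

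The limit cardinals form a club in $\kappa$, and those which are regular in $L$ are regular. By Lemma \ref{lem:sing} again, the weakly inaccessible cardinals contain a $\tau_2$-neighborhood of $\kappa$. For $\sigma<\rk_2(\kappa)$, the set of weakly inaccessible $\beta<\kappa$ with $\rk_2(\beta)\ge\sigma$ is therefore $2$-positive at $\kappa$. By induction it is contained in the set of $L$-inaccessible $\beta<\kappa$ with $o^L(\beta)\ge\sigma$. Lemma \ref{lem:L} shows that the latter set is weakly compact in $L$.
\end{proof}

\section{Adding stationary sets with prescribed traces}\label{sec:forcing}

In this section $\kappa$ is inaccessible and $2^\kappa=\kappa^+$ in a model $W_0$.

Let $\bA$ be the poset of pairs $(t,x)$ with $t<\kappa$ and $x\subseteq t+1$, ordered by end-extension. It is equivalent to $\mathrm{Add}(\kappa,1)$. For $Z\subseteq\kappa$, let $\bS(Z)$ consist of those $(t,x)\in\bA$ for which $x\subseteq\cof(\omega_1)$ and $\Tr(x)\subseteq Z$. We identify a generic filter for either poset with a subset of $\kappa$. For a condition $y=(t,x)$, put
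\[
X[y]=x\cup(X\setminus(t+1)).
\]
For either poset, if $X$ is generic then $X[y]$ is generic and extends $y$.

We shall iterate these posets in such a way that the new stationary sets have, eventually, only finitely many members reflecting at any one point. Say that $\beta$ is \emph{quiet} for $B$ if $\beta\notin B\cup\Tr(B)$. An ordinal is quiet for $B\cup B'$ if and only if it is quiet for both $B$ and $B'$.

\begin{definition}\label{def:iteration}
The posets $\bQ_\zeta$, for $\zeta\le\kappa^+$, are defined by recursion from a choice of a $\bQ_i$-name $\dot Z_i$ for a subset of $\kappa$ at each odd $i$. A condition $p\in\bQ_\zeta$ consists of a \emph{time} $t^p<\kappa$, a \emph{support} $u^p\in[\zeta]^{<\kappa}$, and sets $x^p_i\subseteq t^p+1$ for $i\in u^p$. We require that for each odd $i\in u^p$, the restriction $p\res i$ is in $\bQ_i$ and forces $(t^p,x_i^p)\in\bS(\dot Z_i)$. Restrictions keep the same time.

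We let $q\le p$ if $t^q\ge t^p$, $u^q\supseteq u^p$, $x^q_i\cap(t^p+1)=x^p_i$ for all $i\in u^p$, and the following \emph{promise} is kept: for every $\beta\in(t^p,t^q]$ there is a finite set $K$ such that $\beta$ is quiet for
\[
\bigcup\{x^q_i\mid i\in u^p\setminus K\text{ is odd}\}.
\]
\end{definition}

Raising the time of a condition without changing its sets gives an extension, which we call a \emph{padding}. Write $W_\zeta$ for the extension by $\bQ_\zeta$, and $X_i$ for the subset of $\kappa$ added at coordinate $i$. For $\zeta'\le\zeta$, let $\bQ_{\zeta',\zeta}$ be defined in $W_{\zeta'}$ by the same recursion, using supports contained in $[\zeta',\zeta)$.

\begin{lemma}\label{lem:iteration}
\begin{enumerate}
\item $\bQ_\zeta$ is equivalent to $\bQ_{\zeta'}*\dot\bQ_{\zeta',\zeta}$. The poset $\bQ_{i,i+1}$ is equivalent to $\bA$ for even $i$, and to $\bS(Z_i)$ for odd $i$.
\item $\bQ_{\zeta',\zeta}$ is $\kappa$-strategically closed in $W_{\zeta'}$.
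\item $|\bQ_\zeta|=\kappa$ for $\zeta<\kappa^+$, and $\bQ_{\kappa^+}$ is $\kappa^+$-c.c. So every subset of $V_\kappa$ in $W_{\kappa^+}$ belongs to some $W_\zeta$ with $\zeta<\kappa^+$.
\item For odd $i$, the set $X_i$ is stationary in $W_{\kappa^+}$ and $\Tr(X_i)\cap\kappa\subseteq Z_i$. There are countably many stationary subsets of $\kappa$ in $W_{\kappa^+}$ with no common reflection point below $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) together by induction on $\zeta$. For (2), the strategy is to raise the time at successor stages. At a limit stage, let $\beta$ be the supremum of the earlier times. Play the union of the earlier conditions with time $\beta$, putting $\beta$ into none of the sets. Let $p$ be an earlier condition. The times of the limit stages after $p$ avoid all the sets indexed by $u^p$, and they form a club in $\beta$ if $\cf(\beta)>\omega$. So $\beta$ is quiet for the union of these sets. Thus the promise of $p$ is kept at $\beta$, and no requirement $\beta\in Z_i$ arises. By induction on the coordinates, the union is a condition below all the earlier ones.

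For (1), send $p$ to $(p\res\zeta',p\res[\zeta',\zeta))$. The promise for $u^p$ is equivalent to the conjunction of the promises for its two parts. Hence this map is an order isomorphism onto the set of pairs whose second coordinate is decided and whose two times agree. That set is dense, by (2) and padding. For a single coordinate the promise is vacuous.

Clause (3) follows from $\kappa^{<\kappa}=\kappa$ and a $\Delta$-system argument. Indeed, two conditions with the same time, which agree on the root and whose remaining supports lie in disjoint intervals above it, are extended by their union.

For (4), given an $\bS(Z_i)$-name for a club, build a decreasing $\omega_1$-sequence of conditions deciding cofinally many of its elements below the supremum $\beta$ of their times. A subset of $\cof(\omega_1)$ does not reflect at $\beta$, so we may put $\beta$ into the generic set. Thus $X_i$ is stationary in $W_{i+1}$, and it stays stationary by (2) and Fact \ref{fact:forcing}(1). Finally, let $p$ be a generic condition whose support contains the odd natural numbers. By its promise, the sets $X_i\setminus(t^p+1)$, for odd $i<\omega$, have no common reflection point below $\kappa$.
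\end{proof}

Next we consider the forcing which destroys all but finitely many of the new stationary sets. For $0<\zeta<\kappa^+$, a finite $K\subseteq\zeta$ and a surjection $e:\kappa\to\zeta$, put
\[
D_{\zeta,K}=\{\beta<\kappa\mid \beta\in X_i\text{ for some odd }i\in e''\beta\setminus K\}.
\]
Put $D_{0,\emptyset}=\emptyset$. Modulo the club filter, $D_{\zeta,K}$ does not depend on $e$. For $D\subseteq\kappa$, let $\bC(D)$ be the poset of closed bounded subsets of $\kappa\setminus D$ under end-extension, and let $\bC_{\zeta,K}=\bC(D_{\zeta,K})$. If $D$ is nonstationary, then $\bC(D)$ has a dense $\kappa$-closed subset and is equivalent to $\bA$.

\begin{lemma}\label{lem:closed}
Let $\zeta'\le\zeta<\kappa^+$ and let $K\subseteq\zeta'$ be finite. Let $W'$ be a forcing extension of $W_{\zeta'}$ with no new sequences of length $<\kappa$, in which $D_{\zeta',K}$ is nonstationary. In $W'$, the poset $\bQ_{\zeta',\zeta}*\dot\bC_{\zeta,K}$ is equivalent to $\bA$.
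\end{lemma}

\begin{proof}
Let $e$ be the surjection which defines $D_{\zeta,K}$. In $W'$ there is a club $C$ such that no $\beta\in C$ belongs to $X_i$ for an odd $i\in(e''\beta\cap\zeta')\setminus K$. Let $E$ be the set of conditions $(p,\check c)$ such that
\[
\max c=t^p\in C\qquad\text{and}\qquad u^p=e''t^p\setminus\zeta'.
\]
The set $E$ is dense. To see this, first decide $c$, and then extend $p$ in $\omega$ steps so that the times converge to some $\beta\in C$ and the union of the supports is $e''\beta\setminus\zeta'$. Since $\cf(\beta)=\omega$, the union of these conditions is a condition with time $\beta$, and $\beta$ may be added to $c$.

Consider a decreasing sequence in $E$ of length $<\kappa$ which is not eventually constant. Let $\beta\in C$ be the supremum of its times and let $c$ be the union of its second coordinates. If $p$ occurs in the sequence, then the elements of $c$ above $t^p$ avoid all the sets at the odd coordinates in $u^p$. As in Lemma \ref{lem:iteration}(2), the union of the first coordinates, with $\beta$ in none of the sets, is a lower bound for them. It forces $\beta\notin D_{\zeta,K}$, so we may add $\beta$ to $c$. Thus $E$ is $\kappa$-closed, and Fact \ref{fact:forcing}(3) applies.
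\end{proof}

Taking $\zeta'=0$, we see that $\bC_{\zeta,\emptyset}$ adds no sequences of length $<\kappa$ to $W_\zeta$. The same is then true of $\bC(D)$ for any $D$ contained in $D_{\zeta,\emptyset}$ modulo a club, because $\bC(D)$ becomes equivalent to $\bA$ after forcing with $\bC_{\zeta,\emptyset}$. In particular it is true of every $\bC_{\zeta,K}$.

\begin{lemma}\label{lem:survive}
Let $\zeta<\kappa^+$ and let $A\subseteq\kappa$ be stationary in $W_\zeta$. There is a finite $K_0\subseteq\zeta$ such that $\bC_{\zeta,K}$ preserves the stationarity of $A$ whenever $K_0\subseteq K\in[\zeta]^{<\omega}$.
\end{lemma}

\begin{proof}
We may assume $\zeta>0$. For $\gamma<\kappa$ let $B_{\gamma,K}$ be the union of the sets $X_i$ for odd $i\in e''\gamma\setminus K$. Let $f(\gamma)$ be the time of a generic condition whose support contains $e''\gamma$.

We claim that if $\beta$ is a limit ordinal closed under $f$, then $\beta$ is quiet for $D_{\zeta,K}$ for some finite $K\subseteq e''\beta$. This is clear if $\cf(\beta)=\omega$. Otherwise, for $\gamma<\beta$ let $K_\gamma$ be the set of odd $i\in e''\gamma$ such that $\beta$ is not quiet for $X_i$. By the promises, $K_\gamma$ is finite and $\beta$ is quiet for $B_{\gamma,K_\gamma}$. Since $\cf(\beta)>\omega$, the sets $K_\gamma$ are eventually equal to some $K$. Then $\beta\notin D_{\zeta,K}$. If $D_{\zeta,K}$ were stationary in $\beta$, pressing down would make some $B_{\gamma,K}$ with $\gamma<\beta$ stationary in $\beta$. This proves the claim.

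By Fodor's lemma we may shrink $A$ so that a single $K_0$ works for all its elements. Let $K\supseteq K_0$, let $c\in\bC_{\zeta,K}$, and let $\dot C$ name a club. There is a club $E$ of ordinals $\gamma$ with the following property: for every $\eta<\gamma$, each condition bounded in $\gamma$ has an extension bounded in $\gamma$, with maximum above $\eta$, which forces a specific element of $(\eta,\gamma)$ into $\dot C$. Here we use that $\kappa$ is inaccessible.

Take a limit point $\beta\in A$ of $E$ above $\max c$. As $\beta$ is quiet for $D_{\zeta,K}$, there is a continuous increasing sequence in $E\setminus(\max c+1)$, cofinal in $\beta$, whose limit points, including $\beta$, avoid $D_{\zeta,K}$. Extend $c$ along this sequence, using the property of $E$ at successor steps and adding the supremum at limit steps. The last condition forces $\beta\in\dot C$.
\end{proof}

\section{Higher order stationary reflection in the extension}\label{sec:main}

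We now prove Theorem \ref{thm:upper}. Let $I$ be the set of inaccessible cardinals $\le\kappa_*$. The order $o$ is always computed in $V$. By Lemma \ref{lem:exact}, $o(\kappa_*)=\rho_*$, and $o(\beta)<\varepsilon_0$ for all other $\beta\in I$.

We force with an Easton support iteration $\langle\bP_\kappa\rangle$. At each $\kappa\in I$ it uses a poset $\bQ_{\kappa^+}$ as in Definition \ref{def:iteration}, defined in $W_0=V[G_\kappa]$. By the usual arguments, every $\kappa\in I$ remains inaccessible, $2^\kappa=\kappa^+$ holds in $W_0$, and the stages after $\kappa$ add no subsets of $V_\kappa$. So the topologies below $\kappa$ have their final form in $W_0$, and the neighborhoods of $\kappa$ have their final form in $V[G_{\kappa+1}]$. It remains to choose the names $\dot Z_i$.

\subsection{The induction hypotheses}\label{sub:hyp}
We shall arrange that $I$ is $\tau_2$-open. When discussing $\tau_m$ for $m\ge2$, we therefore work in the subspace $I$ and tacitly intersect all sets with it.

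A sentence on $\beta\in I$ holds \emph{near $\beta$} if it is true and holds at all points of some $\tau_2$-neighborhood of $\beta$. For a sentence $\varphi$ on $\kappa$, let $R(\varphi)$ be the $\tau_2$-interior of the set of $\beta\in I\cap\kappa$ at which $\varphi$ holds. Thus $\beta\in R(\varphi)$ if and only if the restriction of $\varphi$ to $\beta$ holds near $\beta$.

Let $\varphi(X)$ be a sentence with a place for one further parameter. We write $\varphi^{\bA}$ for the sentence which says that the trivial condition of $\bA$ forces $\varphi$ of the generic set. The sentence $\varphi^Z$, which has the additional parameter $Z$, says the same for $\bS(Z)$. At an inaccessible $\beta<\kappa$ these sentences refer to the corresponding posets at $\beta$.

A \emph{term} $\theta(X)$ is an expression built from a variable $X$ and finitely many fixed sets, using Boolean operations and the operations $d_m$ for $m\ge2$. Whether $\beta\in\theta(T)$ depends only on the restrictions of $T$ and the fixed sets to an arbitrarily short interval $(\gamma,\beta]$. Let
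\[
\Sat(\theta)=\{\beta\in I\mid \beta\in\theta(T)\text{ for some }T\subseteq\beta+1\}.
\]

We shall ensure that every $\beta\in I$ with $o(\beta)<\varepsilon_0$ has the following properties in $V[G_{\beta+1}]$.
\begin{enumerate}
\item[(H0)] $I\cap(\beta+1)$ is $\tau_2$-open, and $\rk_m(\beta)=\ell^{m-2}(o(\beta))$ for all $m\ge2$.
\item[(H1)] Every sentence on $\beta$ which is true in $V[G_\beta]$ holds near $\beta$.
\item[(H2)] Suppose that $\varphi^{\bA}$ holds near $\beta$ and $\beta\in\Sat(\theta)$. Then there is $X\subseteq\beta+1$ such that $\varphi(X\cap\beta)$ holds near $\beta$ and $\beta\in\theta(X)$.
\item[(H3)] Suppose that $Z\subseteq I\cap\beta$, that $Z\cup\{\beta\}$ is $\tau_2$-open, and that $\varphi^Z$ holds near $\beta$. Then there is $X\subseteq\beta\cap\cof(\omega_1)$ such that $\Tr(X)\cap\beta\subseteq Z$ and $\varphi(X)$ holds near $\beta$.
\end{enumerate}
Property (H2) says that any finite topological pattern which occurs at $\beta$ also occurs for a sufficiently generic set.

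Fix $\kappa\in I$, and assume (H0)--(H3) at all smaller elements of $I$.

Suppose first that $o(\kappa)=0$. Use bookkeeping to make every $\tau_2$-open $Z\subseteq I\cap\kappa$ of $W_{\kappa^+}$ occur as $Z_i$ for cofinally many odd $i$. The case $Z=\emptyset$ gives a non-reflecting stationary set. So $\kappa$ is $\tau_2$-isolated, (H0) holds, and ``near $\kappa$'' just means ``true''. Now (H1) follows from Fact \ref{fact:forcing}(1).

If $\varphi^{\bA}$ or $\varphi^Z$ is true in $W_{\kappa^+}$, then it is true in $W_i$ for all large $i$. For a suitable such $i$, the sentence $\varphi(X_i)$ is true in $W_{i+1}$, and it stays true by Lemma \ref{lem:iteration}(2). This gives (H3). It also gives (H2), since at an isolated point the only thing that a term can see about $X$ is whether $\kappa\in X$.

From now on assume that $o(\kappa)>0$.

\subsection{Solid sets and heavy sets}
Let $W$ be a forcing extension of $W_0$ with no new sequences of length $<\kappa$. In $W$, call $Y\subseteq I\cap\kappa$ \emph{solid} if it meets $R(\varphi)$ for every true sentence $\varphi$ on $\kappa$. The non-solid sets form an ideal containing the bounded sets. This ideal is closed under $\cl_2$, since each $R(\varphi)$ is $\tau_2$-open.

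\begin{lemma}\label{lem:ground}
If $Y\subseteq I\cap\kappa$ is weakly compact in $V$, then $Y$ is solid in $W_0$.
\end{lemma}

\begin{proof}
Let $p\in G_\kappa$ force a sentence $\varphi$ with parameter $\dot A\subseteq V_\kappa$. Since $\kappa$ is Mahlo, $\bP_\kappa$ is $\kappa$-c.c. So we may assume that, for all inaccessible $\beta$ in some club, $\dot A\cap V_\beta$ is a $\bP_\beta$-name for the restriction of the parameter to $\beta$. By Fact \ref{fact:forcing}(2), there is such a $\beta\in Y$ for which $p\in\bP_\beta$ forces the restriction of $\varphi$. By (H1), $\beta\in R(\varphi)$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $Y$ be solid in $W$, and let $\dot X$ name the generic set.
\begin{enumerate}
\item If $Y\subseteq R(\varphi^{\bA})\cap\Sat(\theta)$, then $\bA$ forces that $Y\cap R(\varphi(\dot X))\cap\theta(\dot X)$ is solid.
\item If $Z\subseteq I\cap\kappa$ is $\tau_2$-open and $Y\subseteq Z\cap R(\varphi^Z)$, then $\bS(Z)$ forces that $Y\cap R(\varphi(\dot X))$ is solid.
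\end{enumerate}
In particular, a set of $W$ is solid in $W$ if and only if it is solid in an extension of $W$ by $\bA$.
\end{lemma}

\begin{proof}
In testing solidity in the extension, it suffices to consider sentences $\chi(\dot X)$ whose other parameters lie in $W$. Indeed, a name $\dot A$ for a subset of $V_\kappa$ can be replaced by the relation ``$y$ decides the statement $a\in\dot A$ in such and such a way''. We add to the sentence the clause that every $a$ is decided by an initial segment of $\dot X$. Wherever the new sentence holds, the old one does too.

For (1), suppose that $y=(t,x)$ forces $\chi(\dot X)$. Put $\chi'(X)=\chi(X[y])$ and $\varphi'(X)=\varphi(X[y])$. Then $(\chi')^{\bA}$ is true, so there is $\beta\in Y\cap R((\chi')^{\bA})$ above $t$. At every inaccessible above $t$, the sentence $\varphi^{\bA}$ implies $(\varphi')^{\bA}$. Hence $(\varphi'\wedge\chi')^{\bA}$ holds near $\beta$.

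By (H2), there is $X\subseteq\beta+1$ such that $\varphi'\wedge\chi'$ holds of $X\cap\beta$ near $\beta$, and $\beta\in\theta(X)$. Then also $\beta\in\theta(X[y])$. The condition $(\beta,X[y])$ extends $y$ and forces
\[
\beta\in Y\cap R(\varphi(\dot X))\cap\theta(\dot X)\cap R(\chi(\dot X)).
\]

The proof of (2) is the same, using (H3) for $Z\cap\beta$. That property applies because $Z$ is open and $\beta\in Z$. The pair $(\beta,X[y])$ is a condition of $\bS(Z)$, again because $\beta\in Z$.

For the last assertion, apply (1) with trivial $\varphi$ and $\theta$ in one direction, and Fact \ref{fact:forcing}(1) in the other.
\end{proof}

The cardinal $\kappa$ will not stay weakly compact during the iteration, so we test solidity in further extensions.

\begin{definition}
Let $\zeta<\kappa^+$ and let $Y\subseteq I\cap\kappa$ belong to $W_\zeta$. For finite $K\subseteq\zeta$, the set $Y$ is \emph{$K$-solid at $\zeta$} if some condition in $\bC_{\zeta,K}$ forces it to be solid. It is \emph{heavy at $\zeta$} if every finite subset of $\zeta$ is contained in a finite $K$ for which $Y$ is $K$-solid at $\zeta$.
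\end{definition}

\begin{lemma}\label{lem:heavy}
\begin{enumerate}
\item $K$-solidity at $\zeta$ is unchanged if $D_{\zeta,K}$ is modified on a nonstationary set.
\item If $Y$ is $K$-solid at $\zeta'$ and $\zeta'\le\zeta<\kappa^+$, then $Y$ is $K$-solid at $\zeta$.
\item The sets which are not heavy at $\zeta$ form an ideal closed under $\cl_2$. It contains the complement of $\Tr(A)$ for every stationary $A\subseteq\kappa$ in $W_\zeta$.
\item A set is heavy at $0$ if and only if it is solid in $W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $D$ and $D'$ both agree with $D_{\zeta,K}$ on a club, then each of $\bC(D)$ and $\bC(D')$ becomes equivalent to $\bA$ after forcing with the other. Apply the last assertion of Lemma \ref{lem:generic} twice.

For (2), let $C$ be $\bC_{\zeta,K}$-generic over $W_\zeta$. Let $C'$ be $\bC_{\zeta',K}$-generic over $W_\zeta[C]$, containing a condition which forces $Y$ to be solid. By the product lemma and Lemma \ref{lem:closed}, $W_\zeta[C][C']$ is an extension of $W_{\zeta'}[C']$ by $\bA$. So $Y$ is solid there. Since $D_{\zeta',K}$ is nonstationary in $W_\zeta[C]$, the model $W_\zeta[C][C']$ is also an extension of $W_\zeta[C]$ by $\bA$. So $Y$ is solid in $W_\zeta[C]$.

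The first part of (3) follows from the corresponding properties of the non-solid sets. For the second, take $K_0$ from Lemma \ref{lem:survive}. For $K\supseteq K_0$, the sentence ``$A$ is stationary'' is true after forcing with $\bC_{\zeta,K}$. It witnesses that the complement of $\Tr(A)$ is not solid.

Clause (4) holds because $\bC_{0,\emptyset}$ is equivalent to $\bA$.
\end{proof}

\subsection{The iteration at $\kappa$}
Put $\rho=o(\kappa)$ and $\rho_m=\ell^{m-2}(\rho)$ for $m\ge2$. Define $n$ as follows.
\begin{itemize}
\item If $\rho$ is a successor ordinal, then $n=2$.
\item If $\rho<\varepsilon_0$ is a limit ordinal, then $n$ is the largest $m$ such that $\rho_m$ is a limit ordinal.
\item If $\rho=\varepsilon_0$, then $n=\omega$.
\end{itemize}
In this subsection and the next, \emph{open} means a subset of $I\cap\kappa$ which is $\tau_m$-open for some finite $m\le n$. For finite $n$, put
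\[
L_\sigma=\{\beta\in I\cap\kappa\mid\rk_n(\beta)\ge\sigma\}\qquad\text{and}\qquad\cL=\{L_\sigma\mid\sigma<\rho_n\}.
\]
For $n=\omega$, put $\cL=\{I\cap\kappa\}$.

A family of open sets is \emph{admissible at $\zeta$} if the intersection of finitely many of its members with a member of $\cL$ is always heavy at $\zeta$. Along with $\bQ_\zeta$ we construct families $\cO_\zeta\in W_\zeta$, for $\zeta<\kappa^+$. They increase with $\zeta$, and each $\cO_\zeta$ is a maximal admissible family at $\zeta$. In particular, $\cO_\zeta$ is closed under finite intersections and open supersets. Let $\cH_\zeta$ be the filter on $I\cap\kappa$ generated by $\cO_\zeta\cup\cL$. All its members are heavy at $\zeta$. By Zorn's lemma, it suffices at each stage to exhibit an admissible family which $\cO_\zeta$ is to extend.

\smallskip
\emph{The first stage.} We begin with the following open subsets of $I\cap\kappa$, where $m$ is finite:
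\[
\{\rk_m<\rho_m\}\quad(2\le m\le n),\qquad\qquad\{\rk_m>\sigma\}\quad(2\le m<n,\ \sigma<\rho_m).
\]
Consider finitely many of these together with a member of $\cL$. Let $k=n$ if $n$ is finite, and otherwise let $k\ge2$ be a finite number above all the indices involved. For $2\le m\le k$, let $\sigma_m<\rho_m$ be the largest lower bound imposed on $\rk_m$, or $0$ if there is none. Put $\alpha_k=\sigma_k$, and $\alpha_m=\sigma_m+\omega^{\alpha_{m+1}}$ for $2\le m<k$.

Since $\alpha_{m+1}<\ell(\rho_m)$, downward induction gives $\sigma_m<\alpha_m<\rho_m$ and $\ell(\alpha_m)=\alpha_{m+1}$ for $m<k$. By (H0), the intersection under consideration contains $\{\beta<\kappa\mid o(\beta)=\alpha_2\}$. This set is heavy at $0$ by Lemmas \ref{lem:exact}, \ref{lem:ground} and \ref{lem:heavy}(4).

\smallskip
\emph{Limit stages.} The union of the earlier families is admissible. Indeed, finitely many of its members and a finite subset of $\zeta$ all appear by some stage $\zeta'<\zeta$, and Lemma \ref{lem:heavy}(2) applies.

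\smallskip
\emph{From an even $\zeta$ to $\zeta+1$.} An \emph{even task} is a pair $(\varphi,\Theta)$, where $\varphi(X)$ is a sentence on $\kappa$ and $\Theta$ is a countable set of terms such that $\theta(T)\cap\kappa$ is open for all $\theta\in\Theta$ and all $T$. It is \emph{legal at $\zeta$} if it belongs to $W_\zeta$, $R(\varphi^{\bA})\in\cO_\zeta$, and $\Sat(\theta)\cap\kappa\in\cH_\zeta$ for every finite intersection $\theta$ of members of $\Theta$. To \emph{perform} a legal task is to require that $\cO_{\zeta+1}$ contain
\[
\cO_\zeta\cup\{R(\varphi(X_\zeta))\}\cup\{\theta(X_\zeta)\cap\kappa\mid\theta\in\Theta\}.
\]

We check that this family is admissible. Let $Y_0\in\cH_\zeta$, let $\theta$ be a finite intersection of members of $\Theta$, and let $K_0\subseteq\zeta+1$ be finite. The set $Y=Y_0\cap R(\varphi^{\bA})\cap\Sat(\theta)$ belongs to $\cH_\zeta$, so it is $K$-solid at $\zeta$ for some $K\supseteq K_0\cap\zeta$.

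Take a $\bC_{\zeta,K}$-generic $C$ over $W_{\zeta+1}$ such that $Y$ is solid in $W_\zeta[C]$. The set $X_\zeta$ is generic over $W_\zeta[C]$. By Lemma \ref{lem:generic}(1), $Y\cap R(\varphi(X_\zeta))\cap\theta(X_\zeta)$ is solid in $W_{\zeta+1}[C]$. Since $D_{\zeta+1,K\cup\{\zeta\}}$ agrees with $D_{\zeta,K}$ on a club, this set is $(K\cup\{\zeta\})$-solid at $\zeta+1$.

\smallskip
\emph{From an odd $\zeta$ to $\zeta+1$.} An \emph{odd task} is a pair $(\varphi,Z)$, where $Z\subseteq I\cap\kappa$ is $\tau_2$-open. It is legal at $\zeta$ if it belongs to $W_\zeta$ and both $Z$ and $R(\varphi^Z)$ are in $\cO_\zeta$. To perform it, put $Z_\zeta=Z$ and require that $\cO_{\zeta+1}$ contain $\cO_\zeta\cup\{R(\varphi(X_\zeta))\}$. Admissibility is checked exactly as before, with $Y=Y_0\cap Z\cap R(\varphi^Z)$ and Lemma \ref{lem:generic}(2).

\smallskip
There are $\kappa^+$ tasks in $W_{\kappa^+}$, and each belongs to some earlier $W_\zeta$. By bookkeeping, each is considered at cofinally many stages of its parity, and is performed if it is legal there. At the other stages we perform a trivial task, with $\varphi$ trivial and with $\Theta=\emptyset$ or $Z=I\cap\kappa$. This completes the definition of the iteration.

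In $W_{\kappa^+}$, let $\cO=\bigcup_\zeta\cO_\zeta$, and let $\cH$ be the filter generated by $\cO\cup\cL$. It is a proper filter. A task which is legal with respect to $\cO$ and $\cH$ is legal at all large stages, and so it is performed at cofinally many stages.

\subsection{Computing the topologies}
We work in $W_{\kappa^+}$. Complements are taken in $I\cap\kappa$.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item If $N\in W_\zeta$ is not heavy at $\zeta$, then some member of $\cO_\zeta$ is disjoint from $N$.
\item If $U$ is open, then either $U\in\cO$ or the complement of $U$ is in $\cH$. In particular, every open member of $\cH$ is in $\cO$.
\item Suppose that $\rho$ is a limit ordinal and that $2\le m\le n$ is finite. If $Y\in\cH$, then $d_m(Y)\cap\kappa\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $\cl_2(N)$ is not heavy at $\zeta$. So its complement, which is open, can be added to $\cO_\zeta$ without losing admissibility. By maximality it belongs to $\cO_\zeta$.

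For (2), let $U\in W_\zeta\setminus\cO_\zeta$. By maximality, $U\cap Y$ is not heavy for some $Y\in\cH_\zeta$. By (1), $U$ is disjoint from a member of $\cH_\zeta$.

For (3), suppose first that $n$ is finite and $Y\supseteq U\cap L_\sigma$, where $U\in\cO$ and $\sigma<\rho_n$. Then
\[
U\cap L_{\sigma+1}\subseteq d_n(U\cap L_\sigma)\subseteq d_m(Y),
\]
and $\sigma+1<\rho_n$. If $n=\omega$, then $Y$ contains some $U\in\cO$ which is $\tau_k$-open for a finite $k\ge m$. Now $U\cap\{\rk_k>0\}$ belongs to $\cO$ and is contained in $d_k(U)\subseteq d_m(Y)$.
\end{proof}

\begin{lemma}\label{lem:topology}
Let $2\le m\le n$ be finite.
\begin{enumerate}
\item For a $\tau_m$-open $U\subseteq I\cap\kappa$, the set $U\cup\{\kappa\}$ is $\tau_m$-open if and only if $U\in\cO$.
\item A set $T\subseteq I\cap\kappa$ is $m$-positive at $\kappa$ if and only if $\cl_m(T)\cap\kappa\in\cH$.
\end{enumerate}
Moreover, if $n$ is finite and $\rho$ is a limit ordinal, then $\cH$ is the filter of punctured $\tau_{n+1}$-neighborhoods of $\kappa$.
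\end{lemma}

\begin{proof}
For each $m$, clause (2) follows from (1) and Lemma \ref{lem:max}(2), applied to the complement of $\cl_m(T)$. We prove (1) by induction on $m$.

Let $m=2$. For each stationary $A\subseteq\kappa$, the set $\Tr(A)$ contains a member of $\cO$, by Lemmas \ref{lem:heavy}(3) and \ref{lem:max}(1). So every $\tau_2$-neighborhood of $\kappa$ contains a member of $\cO$. Conversely, if $U\in\cO$ is $\tau_2$-open, then $U=Z_\zeta$ for some odd $\zeta$. The neighborhood $\Tr(X_\zeta)$ of $\kappa$ is then contained in $U\cup\{\kappa\}$. In particular, $I\cap(\kappa+1)$ is $\tau_2$-open.

Now suppose that the lemma holds for $m$ and that $m+1\le n$. Then $\rho$ is a limit ordinal. If $T$ is $m$-positive at $\kappa$, then $\cl_m(T)\cap\kappa\in\cH$. Since $d_m(\cl_m(T))=d_m(T)$, Lemma \ref{lem:max}(3) gives
\begin{equation}\label{eq:derived}
d_m(T)\cap\kappa\in\cH .
\end{equation}
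This set is open, so it is in $\cO$. Hence every $\tau_{m+1}$-neighborhood of $\kappa$ contains a member of $\cO$.

Conversely, let $U\in\cO$ be $\tau_{m+1}$-open. Consider the term
\[
\theta(X)=d_m(X)\setminus d_m\bigl(d_m(X)\setminus U\bigr).
\]
Its values are $\tau_{m+1}$-open. We claim that every $\beta\in U$ which is not $\tau_{m+1}$-isolated lies in $\Sat(\theta)$.

Choose a $\tau_m$-neighborhood $O$ of $\beta$ and sets $T_1,\dots,T_k$, each $m$-positive at $\beta$, such that $O\cap T\subseteq U$, where $T=\bigcap_jd_m(T_j)$. The set $T$ is a $\tau_{m+1}$-neighborhood of $\beta$, so $\beta\in d_{m+1}(T)\subseteq d_m(T)$. Also $d_m(T)\subseteq T$, so $d_m(T)\setminus U$ is disjoint from $O$. Thus $\beta\in\theta(T)$, as claimed.

By Lemma \ref{lem:max}(3), it follows that $\Sat(\theta)\cap\kappa\in\cH$. The task with trivial $\varphi$ and $\Theta=\{\theta\}$ was therefore performed, and $\theta(X)\cap\kappa\in\cO$ for some $X$. By (2), $X$ is $m$-positive at $\kappa$. By \eqref{eq:derived}, $d_m(X)\setminus U$ is not. So some $\tau_m$-neighborhood $O$ of $\kappa$ satisfies $O\cap d_m(X)\subseteq U\cup\{\kappa\}$, and $U\cup\{\kappa\}$ is $\tau_{m+1}$-open.

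For the last assertion, the proof of \eqref{eq:derived} works for $m=n$ as well. So every punctured $\tau_{n+1}$-neighborhood of $\kappa$ is in $\cH$. Conversely, the members of $\cO$ are punctured $\tau_n$-neighborhoods. Each $L_\sigma\in\cL$ is $n$-positive at $\kappa$ by (2), and so it contains the punctured $\tau_{n+1}$-neighborhood $L_{\sigma+1}=d_n(L_\sigma)\cap\kappa$.
\end{proof}

If $\rho=\varepsilon_0$, the lemma shows that $\kappa$ is not isolated in any $\tau_m$, and so it is $\omega$-$s$-stationary. For the remainder of the induction step assume that $\rho<\varepsilon_0$, so that $n$ is finite.

\begin{proof}[Proof of (H0) at $\kappa$]
We have seen that $I\cap(\kappa+1)$ is $\tau_2$-open. Let $2\le m\le n$. The set $\{\rk_m<\rho_m\}$ is a $\tau_m$-open member of $\cO$, so $\rk_m(\kappa)\le\rho_m$. For $\sigma<\rho_m$, the set $\{\rk_m\ge\sigma\}$ is in $\cH$, hence it is $m$-positive at $\kappa$. So $\rk_m(\kappa)=\rho_m$.

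If $\rho$ is a successor ordinal, the remaining ranks are $0$ by Lemma \ref{lem:rank}. Suppose that $\rho$ is a limit ordinal. Every $U\in\cO$ meets each $L_\sigma\in\cL$. By Fact \ref{fact:top}(4), it has points of every $\tau_n$-rank below $\rho_n$. Below $\kappa$ we have $\rk_{n+1}=\ell\circ\rk_n$. If $\sigma<\ell(\rho_n)$, then cofinally many $\alpha<\rho_n$ have $\ell(\alpha)\ge\sigma$. Hence $\{\rk_{n+1}\ge\sigma\}$ meets every member of $\cH$, and is $(n+1)$-positive at $\kappa$.

Together with Lemma \ref{lem:rank}, this gives $\rk_{n+1}(\kappa)=\rho_{n+1}$. As $\rho_{n+1}$ is a successor ordinal, all later ranks are $0$.
\end{proof}

\begin{proof}[Proof of (H1) at $\kappa$]
If $\varphi$ is true in $W_0$, it remains true by Lemma \ref{lem:iteration}(2). The complement of $R(\varphi)$ is not heavy at $0$. So $R(\varphi)\in\cO$ by Lemma \ref{lem:max}(1), and Lemma \ref{lem:topology} shows that $\varphi$ holds near $\kappa$.
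\end{proof}

\begin{proof}[Proof of (H3) at $\kappa$]
By Lemma \ref{lem:topology}, both $Z$ and $R(\varphi^Z)$ are in $\cO$. So the task $(\varphi,Z)$ was performed at some stage $\zeta$. The sentence $\varphi^Z$ is true in $W_\zeta$ by downward absoluteness. Hence $\varphi(X_\zeta)$ is true in $W_{\zeta+1}$, and it stays true in $W_{\kappa^+}$. Since $R(\varphi(X_\zeta))\in\cO$, it holds near $\kappa$.
\end{proof}

\begin{proof}[Proof of (H2) at $\kappa$]
Suppose that $\varphi^{\bA}$ holds near $\kappa$ and that $\kappa\in\theta(T)$. We shall find a generic set which imitates $T$. Let $\Psi$ be the countable set of all terms whose fixed sets are among those of $\theta$ and the members of $\cL$. For $\psi\in\Psi$, let $\psi^-(X)$ be the term for the complement of $\cl_n(\psi(X))$. Put
\[
\Theta=\{\psi^-\mid\psi\in\Psi\text{ and }\psi(T)\text{ is not $n$-positive at }\kappa\}.
\]
The values of these terms are open. For a finite intersection $\theta'$ of members of $\Theta$ we have $\theta'(T)\cap\kappa\in\cO$, and $\theta'(T)\subseteq\Sat(\theta')$. So the task $(\varphi,\Theta)$ was performed at some stage $\zeta$.

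Let $X=X_\zeta\cup(T\cap\{\kappa\})$. As in the proof of (H3), $\varphi(X_\zeta)$ holds near $\kappa$. It suffices to show that for all $\psi\in\Psi$ and $m\ge2$,
\begin{equation}\label{eq:twin}
\kappa\in d_m(\psi(X))\iff\kappa\in d_m(\psi(T)).
\end{equation}
Indeed, $\theta$ is a Boolean combination of the variable, fixed sets, and terms of the form $d_m(\psi)$.

Let $m=n$. If $\psi(T)$ is not $n$-positive at $\kappa$, then $\psi^-(X)\cap\kappa\in\cO$, so $\psi(X)$ is not $n$-positive either. Suppose that $\psi(T)$ is $n$-positive. By Lemma \ref{lem:topology}(2), there are $U\in\cO$ and $L\in\cL$ with $U\cap L\subseteq\cl_n(\psi(T))$. So $L\setminus\cl_n(\psi(T))$ is not $n$-positive at $\kappa$. This set is the value at $T$ of a term in $\Psi$. By the previous case, $L\setminus\cl_n(\psi(X))$ is not $n$-positive either. Hence $\cl_n(\psi(X))\cap\kappa\in\cH$, and $\psi(X)$ is $n$-positive.

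The other cases reduce to this one. For $m<n$, a set $B$ is $m$-positive at $\kappa$ if and only if $d_m(B)$ is $n$-positive there, by \eqref{eq:derived} and Fact \ref{fact:top}(2). If $\rho$ is a limit ordinal, then by Lemma \ref{lem:topology} a set $B$ is $(n+1)$-positive at $\kappa$ if and only if $B\cap L$ is $n$-positive for every $L\in\cL$. In all the remaining cases $\kappa$ is $\tau_m$-isolated by (H0), and both sides of \eqref{eq:twin} are false.
\end{proof}

This completes the induction.

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Clauses (1) and (2) have been established, and (4) is Lemma \ref{lem:iteration}(4). For (3), we show by induction on $m$ that for all $\beta\in I$ and $T\subseteq\beta$, the set $T$ is $m$-stationary in $\beta$ if and only if $\beta\in d_m(T)$. This is clear for $m\le1$. Assume it for all $k\le m$, where $m\ge1$.

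Suppose that $\beta\in d_{m+1}(T)$, and let $S$ be $k$-stationary in $\beta$ for some $k\le m$. Then $d_k(S)\cap I$ is a $\tau_{m+1}$-neighborhood of $\beta$, so it contains some $\gamma\in T$. By induction, $S\cap\gamma$ is $k$-stationary in $\gamma$. Thus $T$ is $(m+1)$-stationary.

Suppose that $\beta\notin d_{m+1}(T)$. If $\beta$ is $\tau_m$-isolated, then $T$ is not even $m$-stationary. So assume that it is not. It suffices to find $S\subseteq\beta$ such that
\[
\beta\in d_m(S),\qquad\Tr(S)\cap\beta\subseteq I,\qquad d_m(S)\cap T=\emptyset,
\]
for then $S$ is $m$-stationary in $\beta$ and is not $m$-stationary in any element of $T$.

For $k\ge2$, the point $\beta$ has a $\tau_k$-neighborhood base consisting of finite intersections $B$ of sets $d_j(A)$, where $1\le j<k$ and $A\subseteq\beta$. We may assume that one of these sets is a trace contained in $I$, so that $\Tr(B)\cap\beta\subseteq I$. Note that $d_m(B)\subseteq B$ if $k\le m+1$. There are three cases.
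\begin{itemize}
\item If $\beta$ is not $\tau_{m+1}$-isolated, let $S=B\cap\beta$, where $B$ is such a $\tau_{m+1}$-neighborhood and is disjoint from $T$.
\item If $\beta$ is $\tau_{m+1}$-isolated and $m=1$, then $o(\beta)=0$. Let $S$ be a non-reflecting stationary set.
\item If $\beta$ is $\tau_{m+1}$-isolated and $m\ge2$, then $\rk_m(\beta)$ is a successor ordinal $\sigma+1$ by clause (1). Take such a $\tau_m$-neighborhood $B$ whose other points have rank at most $\sigma$, and let $S=B\cap\{\rk_m=\sigma\}$. Then $d_m(S)\cap\beta=\emptyset$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (1).

Assume (1). We show that (2) holds in $L$. If $0^\#$ exists, the Silver indiscernibles are $\Pi^1_2$-indescribable in $L$, and we are done. Otherwise, Lemma \ref{lem:rank} gives an ordinal $\alpha$ with $\rk_2(\alpha)\ge e_n$. A continuous increasing map of $\cf(\alpha)+1$ into $\alpha+1$, sending $\cf(\alpha)$ to $\alpha$, preserves stationarity and traces. So it restricts to a $\tau_2$-homeomorphism of the limit ordinals onto a $\tau_2$-open set, and $\rk_2(\cf(\alpha))=\rk_2(\alpha)$. By Theorem \ref{thm:lower}, $o^L(\cf(\alpha))\ge e_n$.

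Assume (2). A weakly compact set is $2$-positive, since stationarity is a $\Pi^1_1$ property. By Lemma \ref{lem:L} and induction, it follows that $o^L(\beta)\ge o(\beta)$ for all inaccessible $\beta$. We may therefore assume $V=L$ and apply Theorem \ref{thm:upper} with $\rho_*=e_n$. For finite $n$ we obtain $\rk_n(\kappa_*)=\ell^{n-2}(e_n)=1$, so $\kappa_*$ is $n$-$s$-stationary. For $n=\omega$ the same conclusion is clause (2) of that theorem. By its clauses (3) and (4), $\kappa_*$ is also $n$-stationary and is not weakly compact.
\end{proof}

\section{Questions}\label{sec:questions}

The proof of the lower bound uses pairs of stationary sets in an essential way, and by \cite{MS} this is unavoidable when $n=2$.

\begin{question}
What is the exact consistency strength of an $n$-stationary cardinal for $3\le n\le\omega$? Is it strictly below that of a cardinal of order $e_n$?
\end{question}

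In our models, simultaneous reflection fails for countable families.

\begin{question}
Consider the $(n,\omega_1)$-$s$-stationary cardinals of \cite{BZ}, for which countably many sets are required to reflect together. Does a $(3,\omega_1)$-$s$-stationary cardinal give an inner model with a $\Pi^1_2$-indescribable cardinal?
\end{question}

\begin{question}
What is the consistency strength of the non-discreteness of $\tau_\xi$ for $\xi>\omega$? Is it always that of a weakly compact cardinal of a suitable order?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bagaria} J.~Bagaria, \emph{Derived topologies on ordinals and stationary reflection}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1981--2002.

\bibitem{BC} J.~Bagaria and B.~Cody, \emph{Hypersquares}, arXiv:2612.10098.

\bibitem{BMM} J.~Bagaria, M.~Magidor and S.~Mancilla, \emph{The consistency strength of hyperstationarity}, J. Math. Log. \textbf{20} (2020).

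\bibitem{BMS} J.~Bagaria, M.~Magidor and H.~Sakai, \emph{Reflection and indescribability in the constructible universe}, Israel J. Math. \textbf{208} (2015), 1--11.

\bibitem{Baumgartner} J.~E.~Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{BG} L.~Beklemishev and D.~Gabelaia, \emph{Topological completeness of the provability logic GLP}, Ann. Pure Appl. Logic \textbf{164} (2013), 1201--1223.

\bibitem{BGsurvey} L.~Beklemishev and D.~Gabelaia, \emph{Topological interpretations of provability logic}, arXiv:1210.7317.

\bibitem{BZ} T.~Benhamou and J.~Zhang, \emph{Transferring compactness}, arXiv preprint, 2023.

\bibitem{BW} H.~Brickhill and P.~D.~Welch, \emph{Generalisations of stationarity, closed and unboundedness, and of Jensen's $\Box$}, arXiv:1908.05920.

\bibitem{Cody} B.~Cody, \emph{Adding a nonreflecting weakly compact set}, Notre Dame J. Form. Log. \textbf{60} (2019), 503--521.

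\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Devlin} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{Golshani} M.~Golshani, \emph{Completeness of GL and GLP for the natural derived topologies on ordinals}, arXiv:2609.29708.

\bibitem{HLH} Y.~Hayut and C.~Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. \textbf{17} (2017).

\bibitem{Ignatiev} K.~N.~Ignatiev, \emph{On strong provability predicates and the associated modal logics}, J. Symbolic Logic \textbf{58} (1993), 249--290.

\bibitem{JS} T.~Jech and S.~Shelah, \emph{Full reflection of stationary sets at regular cardinals}, Amer. J. Math. \textbf{115} (1993), 435--453.

\bibitem{Jensen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

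\bibitem{Kunen} K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem{Magidor} M.~Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic \textbf{47} (1982), 755--771.

\bibitem{MS} A.~H.~Mekler and S.~Shelah, \emph{The consistency strength of ``every stationary set reflects''}, Israel J. Math. \textbf{67} (1989), 353--366.

\end{thebibliography}

\end{document}
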